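\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\setlist[enumerate]{label={\upshape(\alph*)},leftmargin=2pc}
\setlist[itemize]{leftmargin=2pc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\giso}{\cong_{\mathrm{gr}}}
\newcommand{\ab}{\sim_{\mathrm{ab}}}

\title{Lexicographic products of ordered abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ordered abelian groups, lexicographic product, equidivisible semigroups, Kaplansky's test problems}
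\subjclass[2020]{Primary: 06F20. Secondary: 06A05, 20K30, 20M10.}

\begin{document}

\begin{abstract}
We prove that a semigroup can be represented by totally ordered abelian groups under the lexicographic product if and only if it embeds into an equidivisible semigroup.
Countable semigroups are represented by countable groups, and for equidivisible semigroups we can arrange that the underlying groups are isomorphic only when commutativity of the direct sum forces them to be.
In particular, two countable ordered abelian groups with isomorphic lexicographic squares need not be isomorphic even as groups, which answers a question left open by Giraudet in 1988.
We also determine all possible patterns of isomorphisms among the powers of an ordered abelian group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ and $H$ be totally ordered abelian groups, or \textbf{ordered groups} for short.
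Their \textbf{lexicographic product} $G \times H$ is the direct sum in which $(g,h)$ is positive if $g>0$, or $g=0$ and $h>0$.
We write $G^n$ for the product of $n$ copies of $G$, $G \cong H$ for isomorphism of ordered groups, and $G \giso H$ for isomorphism of the underlying groups.

This operation combines two others which behave in opposite ways.
On the chains of archimedean classes it induces the sum of linear orders, which obeys strong laws found by Lindenbaum and Tarski (see \cite{Tar56}): for instance, $L+L \cong L'+L'$ implies $L \cong L'$, and $L \cong L+L+L$ implies $L \cong L+L$.
On the underlying groups it is the direct sum, for which such laws are the subject of Kaplansky's test problems \cite{Kap54} and are false.
Indeed, Corner \cite{Cor64} constructed a countable torsion-free abelian group which is isomorphic to its cube but not to its square.
A model for a complete answer to problems of this kind is Ketonen's theorem \cite{Ket78}, by which every countable commutative semigroup is represented by products of countable Boolean algebras.

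For ordered groups, Oger \cite{Oge92} found countable $G \not\cong H$ with $G^2 \cong H^2$.
In the other direction, Giraudet \cite{Gir88} showed that $G^k \cong H^k$ does imply $G \cong H$ when $G$ is divisible or $\omega_1$-saturated.
She also proved that it always implies that $G$ and $H$ are isomorphic as linear orders and elementarily equivalent as ordered groups; the latter was obtained by Delon and Lucas \cite{DL89} as well.
She left open whether $G^k \cong H^k$ implies $G \giso H$, and to the best of our knowledge this has not been answered since.

We show that the answer is negative, as a consequence of a description of all the semigroups which can be represented by lexicographic products.
A \textbf{representation} of a semigroup $S$ is a family $(G_s)_{s \in S}$ of pairwise non-isomorphic ordered groups such that $G_s \times G_t \cong G_{st}$ for all $s,t \in S$.
It is \textbf{full} if all the $G_s$ are nontrivial and, whenever $G_s \cong A \times B$ with $A$ and $B$ nontrivial, both $A$ and $B$ are isomorphic to members of the family.
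Since the convex subgroups of an ordered group form a chain, any two of its decompositions have a common refinement.
Semigroups with the analogous property are called \textbf{equidivisible} (Definition~\ref{def:equi}).
Our main results say that this is the only constraint:
\begin{itemize}
\item
A semigroup $S$ has a representation if and only if it embeds into an equidivisible semigroup, and then the groups can be taken of size $|S|+\aleph_0$ (Corollary~\ref{cor:countable} and Theorem~\ref{thm:uncountable}).
\item
A countable semigroup has a full representation by countable ordered groups if and only if it is equidivisible (Corollary~\ref{cor:countable}).
\item
Every equidivisible semigroup has a representation in which $G_s \giso G_t$ if and only if $s$ and $t$ have the same image in its largest commutative quotient (Theorems~\ref{thm:main} and~\ref{thm:uncountable}).
\end{itemize}
The last statement is optimal, as its ``if'' part holds in every representation.
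All groups are equidivisible, and among the consequences we find the following:
\begin{itemize}
\item
For every $k \geq 2$ there are countable ordered groups with $G^k \cong H^k$ and $G \not\giso H$ (Corollary~\ref{cor:giraudet}).
\item
For each ordered group $G$, the relation $G^m \cong G^n$ is either equality or congruence modulo some $d \geq 1$, and all these cases occur for countable groups. In particular, we can have $G \cong G^3$ and $G \not\giso G^2$ (Corollary~\ref{cor:powers}).
\item
There are countable ordered groups $G \not\cong H$ with $G^n \cong H^n$ for all $n \geq 2$ (Example~\ref{ex:allpowers}).
\item
It is undecidable whether a finite set of isomorphisms between lexicographic products implies another one (Corollary~\ref{cor:undecidable}).
\end{itemize}

To prove these results we first colour the intervals of a linear order with elements of $S$, in such a way that intervals of the same colour are isomorphic.
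This is an ordered counterpart of the measures on Boolean algebras used by Ketonen and by Dobbertin \cite{Dob83}.
The isomorphisms between intervals generate a ring, and following Corner's strategy \cite{Cor63,Cor64} we pass to an abelian group whose endomorphisms are controlled by this ring.
The main point is that the summands attached to the intervals can be ordered so that every isomorphism between two of them induces a colour-preserving map with \emph{finitely many} convex pieces.
The theorems of Lindenbaum and Tarski, in contrast, rest on decompositions into infinitely many pieces.

\section{Preliminaries}

We refer to \cite{Fuc63} for the basic theory of ordered groups.
We use that the convex subgroups of an ordered group are linearly ordered by inclusion, that the quotient by a convex subgroup is again an ordered group, and that every free group has a left-invariant linear order.

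A convex subgroup $B$ of $G$ is \textbf{split} if $G = A \oplus B$ for some subgroup $A$.
In this case every positive element of $A$ lies above $B$, so that $G \cong A \times B$ and $A \cong G/B$.
Conversely, the second factor of a lexicographic product is a split convex subgroup.

Semigroups are nonempty.
Given a semigroup $S$, we denote by $\ab$ the least congruence on $S$ with commutative quotient.
Thus $s \ab t$ if and only if one can pass from $s$ to $t$ by finitely many replacements of a product $pxyq$ with $pyxq$, where $p$ and $q$ may be absent.

By an \textbf{interval} of a linear order $I$ we always mean a set $[x,y) = \{ i \in I \mid x \leq i < y \}$ with $x<y$ in $I$.
A \textbf{finite convex partition} of an interval $J$ is a partition into intervals $J_0 < \dots < J_n$, and we then write $J = J_0 + \dots + J_n$.

Rings and algebras have a unit.
If $M$ is a torsion-free abelian group, we write $\Q M$ for $\Q \otimes M \supseteq M$.
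For a ring $A$, let $V(A)$ be the commutative monoid of isomorphism types of finitely generated projective right $A$-modules, and let $[e]$ be the type of $eA$ when $e \in A$ is idempotent.
If $e = yx$ and $f = xy$ are idempotents, then $[e] = [f]$.
We need the following theorem of Bergman.

\begin{thm}[{\cite[Theorem 5.2]{Ber74}}]\label{thm:bergman}
Let $e$ and $f$ be nonzero idempotents of an algebra $A$ over a field.
Let $A'$ be the algebra obtained by freely adjoining to $A$ two elements $x,y$ subject to
\[
x = fxe, \qquad y = eyf, \qquad yx = e, \qquad xy = f .
\]
Then the natural map $V(A) \to V(A')$ identifies $V(A')$ with the quotient of $V(A)$ by the relation $[e]=[f]$.
\end{thm}

The next fact is used only for uncountable cardinals.

\begin{fact}[\cite{GM90}]\label{fact:subspaces}
For every infinite cardinal $\kappa$ there is a $\Q$-vector space of dimension $\kappa$ with finitely many distinguished subspaces such that the only linear maps sending each of them into itself are the scalar multiplications.
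\end{fact}

\section{Equidivisibility}

The following notion is studied in \cite{MS69}.

\begin{defn}\label{def:equi}
A semigroup $S$ is \textbf{equidivisible} if whenever $st = s't'$, one of the following holds:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $s=s'$ and $t=t'$;
\item $s' = sh$ and $t = ht'$ for some $h \in S$;
\item $s = s'h$ and $t' = ht$ for some $h \in S$.
\end{enumerate}
\end{defn}

Free semigroups are equidivisible, and so are groups (take $h = s^{-1}s'$).
By the next elementary observation, the same is true of the semigroup of isomorphism types of ordered groups of size at most $\kappa$, for any infinite $\kappa$.

\begin{prop}\label{prop:necessary}
If $A \times B \cong A' \times B'$, then there is an ordered group $M$ such that either $A' \cong A \times M$ and $B \cong M \times B'$, or $A \cong A' \times M$ and $B' \cong M \times B$.
\end{prop}

\begin{proof}
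We may assume that $G = A \oplus B = A' \oplus B'$ with $B$ and $B'$ convex in $G$, and by symmetry that $B' \subseteq B$.
Let $M = B/B'$.
Since $B = (A' \cap B) \oplus B'$, we have $B \cong M \times B'$.
Moreover $G/B'$ is the direct sum of the image of $A$ and the convex subgroup $M$, hence $A' \cong G/B' \cong A \times M$.
\end{proof}

Equidivisibility already restricts the possible equalities among the powers of an element.

\begin{prop}\label{prop:index}
Let $S$ be equidivisible, $a \in S$ and $m,d \geq 1$.
If $a^m = a^{m+d}$, then $a = a^{1+d}$.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial.
Let $m \geq 2$, and pick a multiple $n \geq m$ of $d$.
Then $a \cdot a^{m-1} = a^m \cdot a^n$, so either $a = a^m h$ or $a^{m-1} = h a^n$, where the factor $h$ may be absent.
In the first case $a^{1+d} = a^{m+d}h = a$.
In the second case $a^{m-1+d} = h a^{n+d} = a^{m-1}$, and the induction hypothesis applies.
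\end{proof}

We now realize equidivisible semigroups by coloured linear orders.
The colourings we use are the additive colourings of \cite{She75}.

\begin{defn}
An \textbf{$S$-chain} is a nonempty linear order $I$ with a map $c$ from its intervals to $S$ such that $c(J_0+J_1) = c(J_0)c(J_1)$.
We call $c(J)$ the \textbf{colour} of $J$, and write $c(x,y)$ for $c([x,y))$.
An \textbf{isomorphism} between intervals $J$ and $J'$ is an increasing bijection $\theta \colon J \to J'$ such that $c(\theta(K)) = c(K)$ for every interval $K \subseteq J$.
The $S$-chain is \textbf{homogeneous} if:
\begin{enumerate}[label={\upshape(H\arabic*)},leftmargin=3pc]
\item\label{H1} any two intervals of the same colour are isomorphic;
\item\label{H2} for all $x \in I$ and $s,t \in S$ there are $x<u<v<w$ with $c(u,v) = s$ and $c(v,w) = t$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:chain}
For every countable equidivisible semigroup $S$ there is a countable homogeneous $S$-chain.
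\end{thm}

\begin{proof}
A finite $S$-chain is determined by the colours of the pairs of consecutive points, and these can be chosen arbitrarily.
We first show that if $x<z$ are points of a finite $S$-chain and $c(x,z) = st$, then after adding at most one point there is $y$ such that
\begin{equation}\label{eq:split}
x<y<z, \qquad c(x,y) = s, \qquad c(y,z) = t .
\end{equation}
Argue by induction on the number of points between $x$ and $z$.
If there are none, insert a new point $y$ with the required colours.
Otherwise let $x^+$ be the successor of $x$, and apply equidivisibility to $st = c(x,x^+)c(x^+,z)$.
In case (i) take $y = x^+$.
In case (ii) we have $c(x,x^+) = sh$ and $t = h\,c(x^+,z)$, and we insert $y$ between $x$ and $x^+$ with $c(x,y) = s$ and $c(y,x^+) = h$.
In case (iii) we have $s = c(x,x^+)h$ and $c(x^+,z) = ht$, and we apply the induction hypothesis to the latter equality.
None of these insertions changes the colour of a pair of old points.

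We can also append new points on the right with any prescribed colours.
Meeting countably many requirements one at a time, we obtain an increasing sequence of finite $S$-chains whose union $I$ satisfies~\ref{H2} and contains a point $y$ as in~\eqref{eq:split} whenever $c(x,z)=st$.

To prove~\ref{H1}, suppose that $c(x,z) = c(x',z')$.
Consider the finite increasing partial maps $\theta$ from $[x,z]$ to $[x',z']$ which send $x$ to $x'$ and $z$ to $z'$, and preserve the colours of pairs.
If $y \in [x,z]$ is not in the domain of $\theta$, let $u<y<v$ be its neighbours in that domain.
Since $c(\theta(u),\theta(v)) = c(u,y)c(y,v)$, by~\eqref{eq:split} we can extend $\theta$ to $y$.
The same holds for $\theta^{-1}$, so a back-and-forth construction gives an isomorphism from $[x,z)$ to $[x',z')$.
\end{proof}

\section{The ordered group of an interval}\label{sec:groups}

In this section we fix a semigroup $S$, a homogeneous $S$-chain $(I,c)$ and an infinite cardinal $\kappa \geq |I|$, and we attach to each interval of $I$ an ordered group of size $\kappa$.

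\begin{defn}
A permutation $\gamma$ of $I$ is \textbf{piecewise convex} if every interval has a finite convex partition such that the restriction of $\gamma$ to each piece is an isomorphism onto an interval.
\end{defn}

These permutations are closed under composition, by the refinement argument used for piecewise convex embeddings in \cite[Section 3]{IMMW23}: to treat $\gamma\delta$ on $J$, take a partition of $J$ for $\delta$, partition the image of each piece for $\gamma$, and pull these partitions back.

For every pair $(J,J')$ of disjoint intervals of the same colour, fix an isomorphism $\theta \colon J \to J'$.
Consider the involution of $I$ which is $\theta$ on $J$, $\theta^{-1}$ on $J'$, and the identity elsewhere; it is piecewise convex.
Let $\Gamma$ be the free group on the set of these pairs, acting on $I$ through these involutions.
(The action is not faithful.)
Then every element of $\Gamma$ acts as a piecewise convex permutation.

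\begin{lem}\label{lem:transitive}
If $c(J) = c(J')$, then some $\gamma \in \Gamma$ restricts to an isomorphism from $J$ to $J'$.
\end{lem}

\begin{proof}
By~\ref{H2} there is an interval $J''$ of the same colour which lies above both $J$ and $J'$.
Apply the generator $(J,J'')$ and then the generator $(J'',J')$.
\end{proof}

Let $e_J \colon I \to \Z$ be the characteristic function of the interval $J$, and let $C$ be the ring of functions spanned by $1$ and all the $e_J$.
Its additive group is free: since $I$ has no maximum, for any fixed $x_0 \in I$ a basis is given by $1$, the functions $e_{[x_0,y)}$ with $y>x_0$, and the functions $e_{[y,x_0)}$ with $y<x_0$.
Notice that each element of $\Q C$ is constant on the pieces of some finite convex partition of any given interval.
The image of an interval under an element of $\Gamma$ is a finite union of intervals, so $C$ is closed under $f \mapsto f \circ \gamma$.
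We can thus form the skew group ring
\[
R = \bigoplus_{\gamma \in \Gamma} \gamma C, \qquad \text{where} \qquad f\gamma = \gamma\,(f \circ \gamma) \quad \text{for } f \in C,\ \gamma \in \Gamma .
\]
Its additive group is free, and $|R| \leq \kappa$.
We write each $r \in \Q R$ as a finite sum $\sum_\gamma \gamma\, r_\gamma$ with $r_\gamma \in \Q C$.

The next lemma is a weak form of the realization theorems for endomorphism rings which go back to \cite{Cor63}.
We prove it by the method of distinguished subspaces of Brenner and Butler \cite{BB65}.
Here $M^{(W)}$ is the direct sum of copies of $M$ indexed by $W$.

\begin{lem}\label{lem:rigid}
There are a set $W$ of size $\kappa$ and a left $R$-submodule $G$ of $(\Q R)^{(W)}$ containing $R^{(W)}$ such that every group endomorphism of $G$ is left multiplication by a unique element of $\Q R$.
\end{lem}

\begin{proof}
Let $U$ be the free abelian group with basis $(u_\xi)_{\xi<\kappa}$.
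There is a countable set $\mathcal{A}$ of endomorphisms of $U$ such that only the scalar maps of $\Q U$ commute with all of them.
If $\kappa = \aleph_0$, take the matrix units.
If $\kappa > \aleph_0$, apply Fact~\ref{fact:subspaces} to $\Q U$, and for each distinguished subspace take an endomorphism of $U$ whose image spans it.
This works because a map commuting with an endomorphism preserves its image.

Let $(r^\xi)_{\xi<\kappa}$ enumerate $R$, let $P = R \otimes U$, and define an endomorphism $\beta$ of the left $R$-module $P$ by $\beta(r \otimes u_\xi) = r r^\xi \otimes u_\xi$.
The module $F = P \oplus P$ is of the form $R^{(W)}$ with $|W|=\kappa$.
Let $(F_n)_{n \in \N}$ list, possibly with repetitions, the submodules $P \oplus 0$ and $0 \oplus P$ together with the graphs of the identity, of $\beta$, and of $1 \otimes \alpha$ for $\alpha \in \mathcal{A}$.
Each $F/F_n$ is isomorphic to $P$, and hence is a free abelian group.
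Choose distinct primes $p_n$ and set
\[
G = F + \sum_{n \in \N} \Z[1/p_n]\, F_n \subseteq \Q F .
\]

Clearly $F_n \subseteq \bigcap_k p_n^k G$.
On the other hand, the image of $G$ in $\Q F/\Q F_n$ is contained in $\Z_{(p_n)} \otimes (F/F_n)$, where no nonzero element is divisible by all powers of $p_n$.
Therefore $\bigcap_k p_n^k G$ spans $\Q F_n$.
It follows that the linear extension to $\Q F$ of an endomorphism $\varphi$ of $G$ preserves every $\Q F_n$.
Since it preserves the two summands and the diagonal, this extension is $\psi \oplus \psi$ for some linear map $\psi$ of $\Q P = \Q R \otimes \Q U$.
Since it preserves the other graphs, $\psi$ commutes with $\beta$ and with all the $1 \otimes \alpha$.

Using a basis of $\Q R$, write $\psi$ as a matrix whose entries are linear maps of $\Q U$.
Each entry commutes with $\mathcal{A}$, and is thus a scalar.
Hence $\psi = \chi \otimes 1$ for a linear map $\chi$ of $\Q R$.
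Evaluating $\psi\beta = \beta\psi$ at $1 \otimes u_\xi$ we get $\chi(r^\xi) = \chi(1) r^\xi$ for all $\xi$, so $\varphi$ is left multiplication by $\chi(1)$.
Uniqueness follows from $R^{(W)} \subseteq G$.
\end{proof}

Fix such $W$ and $G$, and for every interval $J$ let $G_J = e_J G$.
This is a direct summand of $G$ of size $\kappa$.
A group homomorphism $G_J \to G_{J'}$ extends to $G$ by letting it vanish on $(1-e_J)G$, so we obtain:

\begin{cor}\label{cor:hom}
Every group homomorphism $G_J \to G_{J'}$ is left multiplication by a unique element of $e_{J'} (\Q R)\, e_J$.
\end{cor}

We now order $G_J$.
Write the coordinates of $g = (g_w)_{w \in W} \in G$ as $g_w = \sum_\gamma g_{w,\gamma}\, \gamma$, this time with the coefficients $g_{w,\gamma} \in \Q C$ on the left.
We identify $g$ with the function $(i,w,\gamma) \mapsto g_{w,\gamma}(i)$ from $I \times W \times \Gamma$ to $\Q$.
For $f \in C$ and $\delta \in \Gamma$ we then have
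\begin{equation}\label{eq:action}
(fg)(i,w,\gamma) = f(i)\, g(i,w,\gamma), \qquad (\delta g)(\delta i,w,\delta\gamma) = g(i,w,\gamma).
\end{equation}
In particular, $G_J$ consists of the elements of $G$ supported in $J \times W \times \Gamma$.

Fix a linear order on $W$ \emph{with no least element} and a left-invariant linear order on $\Gamma$, and order $I \times W \times \Gamma$ lexicographically.
The support of a nonzero $g \in G_J$ has a minimum, because only finitely many $g_{w,\gamma}$ are nonzero and the support of each of them is a finite union of intervals.
We declare $g$ to be positive if its value at this minimum is positive.
This makes $G_J$ an ordered group.

\begin{lem}\label{lem:easy}
\begin{enumerate}
\item\label{easy-a} If $J = J_0 + J_1$, then $G_J = G_{J_0} \oplus G_{J_1}$, and its order is that of $G_{J_0} \times G_{J_1}$.
\item\label{easy-b} If $c(J) = c(J')$, then $G_J \cong G_{J'}$.
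\end{enumerate}
\end{lem}

\begin{proof}
\ref{easy-a} The idempotent $e_J$ is the sum of the orthogonal idempotents $e_{J_0}$ and $e_{J_1}$, and $J_0 \times W \times \Gamma$ precedes $J_1 \times W \times \Gamma$.

\ref{easy-b} Let $\delta \in \Gamma$ be given by Lemma~\ref{lem:transitive}.
The map $(i,w,\gamma) \mapsto (\delta i,w,\delta\gamma)$ is an increasing bijection from $J \times W \times \Gamma$ to $J' \times W \times \Gamma$.
By~\eqref{eq:action}, multiplication by $\delta$ is an isomorphism of ordered groups from $G_J$ to $G_{J'}$.
\end{proof}

\section{Representations of countable semigroups}\label{sec:main}

We keep the notation of Section~\ref{sec:groups}, and show that the groups $G_J$ have no decompositions and no isomorphisms beyond the expected ones.
Countability is not assumed until Theorem~\ref{thm:main}.

\begin{lem}\label{lem:split}
Let $J = [a,b)$.
The nonzero split convex subgroups of $G_J$ are exactly the groups $G_{[i,b)}$ with $i \in J$.
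\end{lem}

\begin{proof}
These groups are split and convex by Lemma~\ref{lem:easy}\ref{easy-a}.
Conversely, let $B$ be a nonzero split convex subgroup.
By Corollary~\ref{cor:hom}, some $p \in e_J(\Q R)e_J$ induces a projection of $G_J$ onto $B$, so that $B = \{ g \in G_J \mid pg = g \}$.

Let $g \in B$ be nonzero, and let $(i,w,\gamma)$ be the minimum of its support.
We claim that $G_{[i,b)} \subseteq B$.
Given $h \in G_{[i,b)}$, choose $w' \in W$ smaller than the finitely many $v$ with $h_v \neq 0$, and choose $n \geq 1$ with $n g_w \in R$.
Let $g'$ have $n g_w$ as its $w'$-th coordinate and $0$ elsewhere.
Then $g' \in R^{(W)} \subseteq G$.
Since $e_J$ and $p$ act coordinatewise and fix $g$, they fix $g'$, and thus $g' \in B$.
The minimum of the support of $g'$ is $(i,w',\gamma)$, which precedes the whole support of $h$.
Hence $|h| < |g'|$, and $h \in B$ by convexity.

By the claim, $B = \bigcup_{i \in D} G_{[i,b)}$, where $D = \{ i \in J \mid G_{[i,b)} \subseteq B \} \neq \emptyset$.
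Now $i \in D$ if and only if $p\, e_{[i,b)} = e_{[i,b)}$, that is, if and only if $[i,b)$ is contained in
\[
E = \{ j \in J \mid p_1(j) = 1 \text{ and } p_\gamma(j) = 0 \text{ for all } \gamma \neq 1 \}.
\]
As $E$ is a union of pieces of a finite convex partition of $J$, the set $D$ has a minimum $i_0$.
Then $B = G_{[i_0,b)}$.
\end{proof}

\begin{thm}\label{thm:ordered}
If $G_J \cong G_{J'}$, then $c(J) = c(J')$.
\end{thm}

\begin{proof}
Let $J = [a,b)$ and $J' = [a',b')$, and let $\varphi \colon G_J \to G_{J'}$ be an isomorphism of ordered groups.
The groups $G_{[i,b)}$ strictly decrease as $i$ increases.
So by Lemma~\ref{lem:split} there is an increasing bijection $\lambda \colon J \to J'$ such that
\[
\varphi(G_{[i,b)}) = G_{[\lambda(i),b')} \qquad \text{for all } i \in J .
\]
Let $r \in e_{J'}(\Q R)e_J$ and $r' \in e_J(\Q R)e_{J'}$ induce $\varphi$ and $\varphi^{-1}$.
For $i \in J$ we have $r\, e_{[i,b)} = e_{[\lambda(i),b')}\, r\, e_{[i,b)}$.
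Comparing the coefficients of $\gamma$ at the point $i$, we get
\begin{equation}\label{eq:upper}
r_\gamma(i) \neq 0 \ \Rightarrow\ \gamma i \in [\lambda(i),b').
\end{equation}
In the same way, for $j \in J'$ and $\delta \in \Gamma$,
\begin{equation}\label{eq:lower}
r'_\delta(j) \neq 0 \ \Rightarrow\ \delta j \in [\lambda^{-1}(j),b).
\end{equation}

The coefficient of $1 \in \Gamma$ in the equation $r'r = e_J$ gives
\[
\sum_{\gamma \in \Gamma} (r'_{\gamma^{-1}} \circ \gamma)\, r_\gamma = e_J .
\]
Let $D_\gamma \subseteq J$ be the support of the summand indexed by $\gamma$.
The sets $D_\gamma$ cover $J$, each of them is a finite union of intervals, and all but finitely many are empty.
Suppose that $i \in D_\gamma$, and let $j = \gamma i$.
By~\eqref{eq:upper} we have $j \in J'$ and $j \geq \lambda(i)$, while~\eqref{eq:lower} with $\delta = \gamma^{-1}$ gives $i \geq \lambda^{-1}(j)$.
Hence $\lambda(i) = \gamma i$.

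It follows that $\lambda$ agrees with an element of $\Gamma$ on each piece of a finite convex partition $J = J_0 + \dots + J_n$.
The elements of $\Gamma$ are piecewise convex, so after refining the partition we have $c(\lambda(J_k)) = c(J_k)$ for all $k \leq n$.
Since $\lambda$ is an increasing bijection, $J' = \lambda(J_0) + \dots + \lambda(J_n)$, and therefore $c(J') = c(J_0) \cdots c(J_n) = c(J)$.
\end{proof}

We next forget the order.
Bergman's theorem is applied to crossed products by free groups in a similar way in \cite{AE14}.

\begin{thm}\label{thm:group}
If $G_J \giso G_{J'}$, then $c(J) \ab c(J')$.
\end{thm}

\begin{proof}
Write $S/{\ab}$ additively, and let $M$ be the commutative monoid obtained by adding to it a new neutral element $0$ and a new absorbing element $\infty$.
An idempotent $f \in \Q C$ is the characteristic function either of a finite disjoint union of intervals or of the complement of such a set, and not both because $I$ has no maximum.
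In the first case let $\mu(f) \in M$ be the sum of the classes of the colours of these intervals; common refinements show that this is well defined.
In the second case let $\mu(f) = \infty$.
Then $\mu$ is additive on orthogonal idempotents, and $\mu(f \circ \gamma) = \mu(f)$ for all $\gamma \in \Gamma$ by piecewise convexity.

Consider the triples $(\Sigma,D_0,D)$ in which $\Sigma$ is a finite set of free generators of $\Gamma$, and $D_0 \subseteq D$ are finite-dimensional subalgebras of $\Q C$ such that $f \circ u^{-1} \in D$ for all $f \in D_0$ and $u \in \Sigma$.
To each triple associate the $\Q$-algebra obtained by freely adjoining to $D$ invertible elements $u \in \Sigma$ subject to
\[
u f u^{-1} = f \circ u^{-1} \qquad (f \in D_0).
\]
Finitely generated subalgebras of $\Q C$ are finite-dimensional, so these algebras form a directed system.
As $\Gamma$ is free, its direct limit is $\Q R$.
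By Corollary~\ref{cor:hom} there are $r,r' \in \Q R$ with $r'r = e_J$ and $rr' = e_{J'}$.
These equations are already solvable in the algebra $A$ associated with some triple $(\Sigma,D_0,D)$ such that $e_J,e_{J'} \in D$.
Thus $[e_J] = [e_{J'}]$ in $V(A)$.

The algebra $A$ is obtained from $D$ by finitely many applications of the construction in Theorem~\ref{thm:bergman}, one for each pair of idempotents $(f, f \circ u^{-1})$ with $u \in \Sigma$ and $f$ a minimal idempotent of $D_0$.
Indeed, one passes between the two presentations by setting
\[
x_{u,f} = uf, \quad y_{u,f} = fu^{-1}, \qquad \text{and} \qquad u = \sum_f x_{u,f}, \quad u^{-1} = \sum_f y_{u,f} .
\]
These idempotents remain nonzero at every step, since all the intermediate algebras map to $\Q R$.
Hence $V(A)$ is the quotient of $V(D)$ by the relations $[f] = [f \circ u^{-1}]$.

Finally, $D$ is a finite product of copies of $\Q$, so $V(D)$ is the free commutative monoid on its minimal idempotents.
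There is therefore a homomorphism $V(D) \to M$ sending $[f]$ to $\mu(f)$ for every idempotent $f \in D$.
By invariance of $\mu$ it factors through $V(A)$.
We conclude that $\mu(e_J) = \mu(e_{J'})$, that is, $c(J) \ab c(J')$.
\end{proof}

\begin{thm}\label{thm:main}
Every countable equidivisible semigroup $S$ has a full representation $(G_s)_{s \in S}$ by countable ordered groups such that $G_s \giso G_t$ if and only if $s \ab t$.
\end{thm}

\begin{proof}
Take the $S$-chain from Theorem~\ref{thm:chain} and $\kappa = \aleph_0$.
By~\ref{H2} every $s \in S$ is the colour of some interval $J$, and we set $G_s = G_J$.
By Lemma~\ref{lem:easy}\ref{easy-b}, the choice of $J$ does not affect the isomorphism type.
Condition~\ref{H2} and Lemma~\ref{lem:easy}\ref{easy-a} give $G_s \times G_t \cong G_{st}$, and the $G_s$ are pairwise non-isomorphic by Theorem~\ref{thm:ordered}.

Suppose that $G_{[a,b)} \cong A \times B$ with $A$ and $B$ nontrivial.
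By Lemma~\ref{lem:split}, the factor $B$ corresponds to $G_{[i,b)}$ for some $a<i<b$, and then $A \cong G_{[a,i)}$.
So the representation is full.

If $G_s \giso G_t$, then $s \ab t$ by Theorem~\ref{thm:group}.
Conversely, the relation $G_s \giso G_t$ is a congruence on $S$ with commutative quotient, and hence contains $\ab$.
\end{proof}

\begin{cor}\label{cor:countable}
Let $S$ be a countable semigroup.
\begin{enumerate}
\item\label{count-a} $S$ has a representation by countable ordered groups if and only if it embeds into an equidivisible semigroup.
\item\label{count-b} $S$ has a full representation by countable ordered groups if and only if it is equidivisible.
\end{enumerate}
\end{cor}

\begin{proof}
Both conditions are necessary by Proposition~\ref{prop:necessary}.
For~\ref{count-b}, notice that if the group $M$ given there is trivial then we are in case (i) of Definition~\ref{def:equi}, and otherwise $M$ is isomorphic to some $G_h$ by fullness.
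Sufficiency follows from Theorem~\ref{thm:main}, since by the L\"owenheim--Skolem theorem a countable subset of an equidivisible semigroup is contained in a countable equidivisible subsemigroup.
\end{proof}

\section{Examples and applications}

Cyclic groups are enough to answer Giraudet's question.

\begin{cor}\label{cor:giraudet}
For every $k \geq 2$ there are countable ordered groups $G$ and $H$ such that for all $n \geq 1$
\[
G^n \cong H^n \iff G^n \giso H^n \iff k \text{ divides } n .
\]
In particular $G^k \cong H^k$, although $G$ and $H$ are not isomorphic as groups.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to $S = \Z/k\Z$, where $\ab$ is equality, and let $G = G_1$ and $H = G_0$.
\end{proof}

\begin{cor}\label{cor:powers}
For an equivalence relation $E$ on the positive integers, the following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{pow-1} for some ordered group $G$ we have $m \mathrel{E} n \iff G^m \cong G^n$;
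\item\label{pow-2} $E$ is equality, or congruence modulo some $d \geq 1$;
\item\label{pow-3} for some countable ordered group $G$ we have $m \mathrel{E} n \iff G^m \cong G^n \iff G^m \giso G^n$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume~\ref{pow-1}, and that $E$ is not equality.
By Propositions~\ref{prop:necessary} and~\ref{prop:index} there is a least $d \geq 1$ with $G \cong G^{1+d}$.
The types of the powers of $G$ then form a cyclic group of order $d$, which gives~\ref{pow-2}.
For \ref{pow-2}~$\Rightarrow$~\ref{pow-3}, apply Theorem~\ref{thm:main} to the additive semigroup of positive integers or to $\Z/d\Z$, and take $G = G_1$.
The remaining implication is trivial.
\end{proof}

\begin{exmp}
The case $d=2$ gives a countable ordered group $G$ with $G \cong G^3$ and $G \not\giso G^2$.
Each of $G$ and $G^2$ is then both a left and a right lexicographic factor of the other.
So there is no analogue for ordered groups of Lindenbaum's theorem, according to which $L \cong L'$ whenever $L$ is isomorphic to an initial segment of $L'$ and $L'$ to a final segment of $L$.

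The same $G$ gives an example for ordered fields.
Let $K$ be the Hahn field $\R((G))$.
Then $K((G))((G)) \cong \R((G^3)) \cong K$, while $K((G)) \cong \R((G^2))$ is not isomorphic to $K$, because the natural valuations of these two ordered fields have non-isomorphic value groups.
\end{exmp}

Semigroups which are not groups produce further phenomena.

\begin{exmp}\label{ex:allpowers}
Let $E = (\Z/2\Z)^2$ and $S = E \cup \{x_0,x_1\} \cup \{ z_n \mid n \geq 2 \}$.
Give degree $0$ to the elements of $E$, degree $1$ to $x_0$ and $x_1$, and degree $n$ to $z_n$.
Extend the group operation of $E$ by setting $(i,j)\,x_k = x_{k+i}$ and $x_k\,(i,j) = x_{k+j}$, with indices modulo $2$, and letting every product of total degree $n \geq 2$ be $z_n$.
The two actions of $E$ commute, so $S$ is a monoid.

To see that $S$ is equidivisible, let $st = s't'$ with $\deg s \leq \deg s'$.
We look for $h$ with $s' = sh$ and $t = ht'$.
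If $s \in E$ take $h = s^{-1}s'$, and if $t' \in E$ take $h = t\,t'^{-1}$.
Otherwise all four elements have positive degree.
If $\deg s < \deg s'$, any $h$ of degree $\deg s' - \deg s$ works.
If $\deg s = \deg s'$, take $h = (i,j)$, choosing $j$ to meet the first equation and $i$ to meet the second.

Since $x_0^n = z_n = x_1^n$ for $n \geq 2$, Theorem~\ref{thm:main} yields countable ordered groups $G \not\cong H$ such that $G^n \cong H^n$ for all $n \geq 2$.
\end{exmp}

\begin{cor}\label{cor:undecidable}
A universal sentence holds in the semigroup of isomorphism types of countable ordered groups if and only if it holds in all equidivisible semigroups.
The set of quasi-identities with this property is undecidable.
\end{cor}

\begin{proof}
The first part follows from Proposition~\ref{prop:necessary} and Corollary~\ref{cor:countable}\ref{count-a}.
By the Novikov--Boone theorem there is a finitely presented group $S$ with unsolvable word problem.
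Fix a finite set $\mathcal{R}$ of defining relations for $S$ as a semigroup.
If two words $u$ and $v$ are equal in $S$, then $\bigwedge \mathcal{R} \rightarrow u=v$ holds in all semigroups.
If they are not, it fails in the equidivisible semigroup $S$.
\end{proof}

\section{Uncountable semigroups}

Countability was needed only in the back-and-forth construction of Theorem~\ref{thm:chain}.
We can remove it by passing to an elementary extension, at the cost of fullness.

\begin{lem}\label{lem:extension}
Let $S$ be equidivisible and $\kappa = |S| + \aleph_0$.
There are an elementary extension $T$ of $S$ and a homogeneous $T$-chain of size at most $\kappa$.
\end{lem}

\begin{proof}
Let $S_0$ be a countable elementary subsemigroup of $S$.
It is equidivisible, so there is a homogeneous $S_0$-chain $(I,c)$.
View $(S_0,I,c)$ as a two-sorted structure, and expand it by a function $\theta$ such that $\theta(x,y,x',y',\cdot)$ restricts to an isomorphism from $[x,y)$ to $[x',y')$ whenever these intervals have the same colour.
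With this function, being a homogeneous chain is expressed by first-order sentences.
Since $S_0 \equiv S$, the theory of the expanded structure is consistent with the elementary diagram of $S$.
A model of their union of size at most $\kappa$ is as required.
\end{proof}

\begin{thm}\label{thm:uncountable}
A semigroup $S$ has a representation if and only if it embeds into an equidivisible semigroup, and in this case it has one by ordered groups of size $|S|+\aleph_0$.
If $S$ is itself equidivisible, we can moreover require that $G_s \giso G_t$ if and only if $s \ab t$.
\end{thm}

\begin{proof}
Necessity follows from Proposition~\ref{prop:necessary}.
For the converse, by the L\"owenheim--Skolem theorem we may assume that $S$ is equidivisible.
Let $\kappa = |S|+\aleph_0$, and apply the construction of Section~\ref{sec:groups} to the $T$-chain given by Lemma~\ref{lem:extension}.
As in the proof of Theorem~\ref{thm:main}, we obtain a representation of $T$ by ordered groups of size $\kappa$ in which $G_s \giso G_t$ if and only if $s \ab t$ in $T$.
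The relation $\ab$ is the union over $n$ of the first-order definable relations ``$t$ is obtained from $s$ by at most $n$ replacements''.
Hence for $s,t \in S$ it has the same meaning in $S$ and in $T$, and the restriction of the representation to $S$ is as required.
\end{proof}

\section{Open problems}

In every representation of $S$, isomorphism of the underlying groups defines a congruence with commutative quotient.
We have realized the smallest such congruence, and we do not know which other ones occur.

\begin{question}
Let $S$ be a countable equidivisible semigroup, and let $\approx$ be a congruence on $S$ with commutative quotient.
Does $S$ have a representation by countable ordered groups in which $G_s \giso G_t$ if and only if $s \approx t$?
\end{question}

The groups in Theorem~\ref{thm:uncountable} may have factors indexed by elements of $T \setminus S$, so its proof does not extend Corollary~\ref{cor:countable}\ref{count-b}.

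\begin{question}
Does every equidivisible semigroup have a full representation?
\end{question}

\begin{thebibliography}{IMMW23}

\bibitem[AE14]{AE14}
P.~Ara and R.~Exel.
\newblock Dynamical systems associated to separated graphs, graph algebras, and paradoxical decompositions.
\newblock {\em Adv. Math.}, 252:748--804, 2014.

\bibitem[BB65]{BB65}
S.~Brenner and M.~C.~R. Butler.
\newblock Endomorphism rings of vector spaces and torsion free abelian groups.
\newblock {\em J. London Math. Soc.}, 40:183--187, 1965.

\bibitem[Ber74]{Ber74}
G.~M. Bergman.
\newblock Coproducts and some universal ring constructions.
\newblock {\em Trans. Amer. Math. Soc.}, 200:33--88, 1974.

\bibitem[Cor63]{Cor63}
A.~L.~S. Corner.
\newblock Every countable reduced torsion-free ring is an endomorphism ring.
\newblock {\em Proc. London Math. Soc. (3)}, 13:687--710, 1963.

\bibitem[Cor64]{Cor64}
A.~L.~S. Corner.
\newblock On a conjecture of Pierce concerning direct decompositions of abelian groups.
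\newblock In {\em Proc. Colloq. Abelian Groups (Tihany, 1963)}, pages 43--48. Akad\'emiai Kiad\'o, Budapest, 1964.

\bibitem[DL89]{DL89}
F.~Delon and F.~Lucas.
\newblock Inclusions et produits de groupes ab\'eliens ordonn\'es \'etudi\'es au premier ordre.
\newblock {\em J. Symbolic Logic}, 54:499--511, 1989.

\bibitem[Dob83]{Dob83}
H.~Dobbertin.
\newblock Refinement monoids, Vaught monoids, and Boolean algebras.
\newblock {\em Math. Ann.}, 265:473--487, 1983.

\bibitem[Fuc63]{Fuc63}
L.~Fuchs.
\newblock {\em Partially ordered algebraic systems}.
\newblock Pergamon Press, Oxford, 1963.

\bibitem[Gir88]{Gir88}
M.~Giraudet.
\newblock Cancellation and absorption of lexicographic powers of totally ordered abelian groups.
\newblock {\em Order}, 5, 1988.

\bibitem[GM90]{GM90}
R.~G\"obel and W.~May.
\newblock Four submodules suffice for realizing algebras over commutative rings.
\newblock {\em J. Pure Appl. Algebra}, 65:29--43, 1990.

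\bibitem[IMMW23]{IMMW23}
M.~Iannella, A.~Marcone, L.~Motto~Ros, and V.~Weinstein.
\newblock Piecewise convex embeddability on linear orders.
\newblock arXiv preprint, December 2023.

\bibitem[Kap54]{Kap54}
I.~Kaplansky.
\newblock {\em Infinite abelian groups}.
\newblock University of Michigan Press, Ann Arbor, 1954.

\bibitem[Ket78]{Ket78}
J.~Ketonen.
\newblock The structure of countable Boolean algebras.
\newblock {\em Ann. of Math. (2)}, 108:41--89, 1978.

\bibitem[MS69]{MS69}
J.~D. McKnight, Jr. and A.~J. Storey.
\newblock Equidivisible semigroups.
\newblock {\em J. Algebra}, 12:24--48, 1969.

\bibitem[Oge92]{Oge92}
F.~Oger.
\newblock An example of two nonisomorphic countable ordered abelian groups with isomorphic lexicographical squares.
\newblock {\em Comm. Algebra}, 20, 1992.

\bibitem[She75]{She75}
S.~Shelah.
\newblock The monadic theory of order.
\newblock {\em Ann. of Math. (2)}, 102:379--419, 1975.

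\bibitem[Tar56]{Tar56}
A.~Tarski.
\newblock {\em Ordinal algebras}.
\newblock North-Holland, Amsterdam, 1956.

\end{thebibliography}

\end{document}
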